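\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ex{\mathrm{ex}}
\def\lf{\left\lfloor}
\def\rf{\right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{Tur\'an number and decomposition number of intersecting triangles for every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fan $F_k$ is formed by $k$ triangles that share one vertex and are otherwise disjoint. Erd\H{o}s, F\"uredi, Gould and Gunderson (1995) found the Tur\'an number $\ex(n,F_k)$ for $n\ge 50k^2$, and conjectured that their formula is valid as soon as $n\ge 4k$. We prove this conjecture, and in fact determine $\ex(n,F_k)$ for all $n$ and $k$. We deduce that, for all $n$ and $k$, the edges of any graph on $n$ vertices can be partitioned into at most $\ex(n,F_k)$ copies of $F_k$ and single edges. The case $k=1$ is the theorem of Erd\H{o}s, Goodman and P\'osa. For large $n$ we prove the same decomposition result, as conjectured by Pikhurko and Sousa, for every non-bipartite graph with a color-critical vertex. This class includes all intersecting odd cycles and intersecting cliques.
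\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $N(x)$ and $\deg(x)$ for the neighborhood and the degree of a vertex $x$, and $G[S]$ for the subgraph of $G$ induced by $S$. The number of edges, minimum degree, maximum degree, matching number and chromatic number of $G$ are $e(G)$, $\delta(G)$, $\Delta(G)$, $\nu(G)$ and $\chi(G)$. The {\it Tur\'an number} $\ex(n,H)$ is the maximum of $e(G)$ over all graphs $G$ on $n$ vertices that are {\it $H$-free}, that is, have no subgraph isomorphic to $H$.

The {\it fan} (or friendship graph) $F_k$ is the union of $k$ triangles that share one vertex, its {\it center}, and are otherwise disjoint. Thus $G$ is $F_k$-free exactly when $\nu(G[N(x)])\le k-1$ for every vertex $x$. Put
$$g(k)=\begin{cases}k^2-k&\mbox{if $k$ is odd,}\\ k^2-\frac32k&\mbox{if $k$ is even.}\end{cases}$$
This is the largest size of a graph whose maximum degree and matching number are both less than $k$ (see \cite{AHS,CH}). Erd\H{o}s, F\"uredi, Gould and Gunderson proved the following extension of Mantel's theorem, and proposed its true range.

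\begin{thm}[\cite{EFGG}]\label{THM:EFGG}
If $k\ge1$ and $n\ge 50k^2$, then
\begin{equation}\label{e:EFGG}
\ex(n,F_k)=\lf n^2/4\rf+g(k).
\end{equation}
\end{thm}

\begin{conj}[\cite{EFGG}]\label{CONJ:EFGG}
Equality (\ref{e:EFGG}) holds for all $n\ge 4k$.
\end{conj}

Theorem~\ref{THM:EFGG} has been the model for many later results. Chen, Gould, Pfender and Wei~\cite{CGPW} replaced the triangles by larger cliques. Hou, Qiu and Liu replaced them by odd cycles, first of equal lengths~\cite{HQL1} and then of arbitrary lengths~\cite{HQL2}. In each of these theorems the host graph must be far larger than the forbidden graph. Fans whose order is linear in $n$ have been studied in Ramsey theory, for instance by Chen, Yu and Zhao~\cite{CYZ} and by DeBiasio and Wimbish~\cite{DW}. The latter work treats stars versus fans, which is the minimum degree version of our problem.

Our main result gives $\ex(n,F_k)$ with no restriction on $n$ or $k$. Let $a_k=2k$ if $k$ is odd, and $a_k=2k-1$ if $k$ is even.

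\begin{thm}\label{THM:MAIN1}
Let $n,k\ge1$ and $a=\max\{\lceil n/2\rceil,a_k\}$. Then
$$\ex(n,F_k)=\begin{cases}
\dbinom n2&\mbox{if $n\le 2k$,}\\[3mm]
\max\left\{\lf\dfrac{(2k-1)n}{2}\rf,\ \lf\dfrac{(2n+k-1)^2}{16}\rf\right\}&\mbox{if $2k<n<\frac72k$,}\\[4mm]
a(n-a)+g(k)&\mbox{if $n\ge\frac72k$.}
\end{cases}$$
In particular, Conjecture~\ref{CONJ:EFGG} is true.
\end{thm}

Substitution shows that (\ref{e:EFGG}) holds for $n\ge4k-1$ when $k$ is odd and for $n\ge4k-3$ when $k$ is even, and that neither threshold can be lowered for any $k\ge2$. The two terms in the middle line cross near $n=(\frac32+\sqrt2)k$. Graphs attaining each value are given in Lemma~\ref{LEM:construction}; we do not classify all extremal graphs.

We next turn to decompositions. An {\it $H$-decomposition} of $G$ splits $E(G)$ into copies of $H$ and single edges. The least possible number of parts is
$$\phi(G,H)=e(G)-(e(H)-1)\,p_H(G),$$
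where $p_H(G)$ is the largest size of a {\it packing}, that is, a family of edge-disjoint copies of $H$ in $G$. The {\it decomposition number} $\phi(n,H)$ is the maximum of $\phi(G,H)$ over graphs on $n$ vertices, so $\phi(n,H)\ge\ex(n,H)$. Equality holds for every $n$ when $H$ is a triangle, by Erd\H{o}s, Goodman and P\'osa~\cite{EGP}, and when $H$ is a larger clique, by Bollob\'as~\cite{Bol}. Pikhurko and Sousa made the following conjecture.

\begin{conj}[\cite{PS}]\label{CONJ:PS}
If $\chi(H)\ge3$, then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

Approximate versions were proved in~\cite{PS,ABP}. \"Ozkahya and Person~\cite{OP} settled the case where $H$ is {\it edge-critical}, meaning that deleting some edge lowers $\chi(H)$. The conjecture was then confirmed for fans by Liu and Sousa~\cite{LS}, and for intersecting cliques and intersecting odd cycles by Hou, Qiu and Liu~\cite{HQL3,HQL2}. Theorem~\ref{THM:MAIN1} lets us remove the condition on $n$ from the theorem of Liu and Sousa.

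\begin{thm}\label{THM:MAIN2}
For all $n,k\ge1$ we have $\phi(n,F_k)=\ex(n,F_k)$.
\end{thm}

Each of the graphs just listed has a {\it critical vertex}, that is, a vertex whose deletion lowers the chromatic number. Our last result shows that, for large $n$, this property alone is enough. Its proof does not require the value of $\ex(n,H)$.

\begin{thm}\label{THM:MAIN3}
Let $H$ be a graph with $\chi(H)\ge3$ that has a critical vertex. For all sufficiently large $n$ we have $\phi(n,H)=\ex(n,H)$, and every graph attaining $\phi(n,H)$ is $H$-free.
\end{thm}

Section 2 collects the lemmas and constructions. Theorems~\ref{THM:MAIN1}, \ref{THM:MAIN2} and \ref{THM:MAIN3} are proved in Sections 3, 4 and 5.

\section{Lemmas}

For $k=1$, Theorems~\ref{THM:MAIN1} and \ref{THM:MAIN2} are the theorems of Mantel and of Erd\H{o}s, Goodman and P\'osa. From now on let $k\ge2$, and write
$$\kappa=k-1,\qquad g=g(k).$$
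Then $g=\kappa^2+\kappa$ for even $\kappa$, and $g=\kappa^2+\frac{\kappa-1}2$ for odd $\kappa$.

As is usual for fans (see~\cite{CYZ}), we describe neighborhoods by the Tutte--Berge formula.

\begin{lem}[\cite{Berge}]\label{LEM:TB}
Every graph $Q$ has a vertex set $S$ such that $\nu(Q)=|S|+\sum_K\lfloor |K|/2\rfloor$, where $K$ runs over the components of $Q-S$.\end{lem}

\begin{lem}\label{LEM:cells}
Let $G$ be $F_k$-free and let $\deg(w)\ge2\kappa+2$. There is a set $A_w\subseteq N(w)$, partitioned into {\em cells} of odd sizes $2j_1+1\ge\cdots\ge2j_{q_w}+1$, such that no edge joins two different cells, and the numbers
$$s_w=\deg(w)-|A_w|,\qquad c_w=j_1+\cdots+j_{q_w}$$
satisfy $s_w+c_w=\kappa$. For any such partition,
\begin{equation}\label{e:cells}
|A_w|=\deg(w)-\kappa+c_w,\qquad q_w=|A_w|-2c_w=\deg(w)-2\kappa+s_w\ge s_w+2,
\end{equation}
we have $2j_i\le c_w$ for all $i\ge2$, and
\begin{equation}\label{e:CH}
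2\kappa s_w+\kappa(2j_1+1)+\sum_{i\ge2}2j_i(2j_i+1)\le 2g+1.
\end{equation}
\end{lem}
\begin{proof}
Apply Lemma~\ref{LEM:TB} to $G[N(w)]$, and move one vertex of each even component into $S$. What remains of the components are odd cells with $s_w+c_w\le\kappa$. As long as this inequality is strict, the number of cells is $\deg(w)-s_w-2c_w\ge4$, and merging three cells raises $c_w$ by one. So we can reach $s_w+c_w=\kappa$. The relations (\ref{e:cells}) and $2j_i\le j_1+j_i\le c_w$ for $i\ge 2$ follow.

For $i\ge2$ we have $2j_i(2j_i+1)\le2j_i\kappa$ unless $2j_i=\kappa$. This exception requires that $\kappa$ is even and $i=2$, and then the excess is $\kappa$. Hence the left side of (\ref{e:CH}) is at most $2\kappa^2+\kappa$ for odd $\kappa$, and at most $2\kappa^2+2\kappa$ for even $\kappa$.
\end{proof}

We always fix one such partition for each vertex of degree at least $2\kappa+2$. The first cell is called the {\it main cell}.

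Let $f(n)$ be the right side of the formula in Theorem~\ref{THM:MAIN1}. Let $\mathcal F_{n,k}$ be the family of graphs obtained from a complete bipartite graph on $n$ vertices, not necessarily balanced, by placing in one side a graph $Q$ with $\Delta(Q)\le\kappa$ and $\nu(Q)\le\kappa$. The balanced case is the construction of~\cite{EFGG}. For integers $b$ put
$$h(b)=b(2n+\kappa-2b).$$
The maximum of $h$ is $\lfloor(2n+\kappa)^2/8\rfloor$, attained at an integer nearest to $(2n+\kappa)/4$.

\begin{lem}\label{LEM:construction}
(a) Every member of $\mathcal F_{n,k}$, and every graph of maximum degree at most $2k-1$, is $F_k$-free.

(b) Let $n\ge2k$. Then $\ex(n,F_k)\ge f(n)$. Moreover, either $f(n)=\lfloor(2k-1)n/2\rfloor$ or some member of $\mathcal F_{n,k}$ has $f(n)$ edges, and the latter holds whenever $n\ge3k-1$.

(c) If $n\ge\frac72k$, then $f(n)-f(n-1)\ge\max\{2k-1,\lfloor n/2\rfloor\}$.
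\end{lem}
\begin{proof}
(a) Consider a member of $\mathcal F_{n,k}$. The neighborhood of a vertex in the independent side induces $Q$. For $x$ in the other side, the at most $\kappa$ neighbors of $x$ in $Q$ meet all edges inside $N(x)$. So no neighborhood has a matching of size $k$. The second assertion holds because $\Delta(F_k)=2k$.

(b) For $0\le d<N$ there is a graph with $N$ vertices, maximum degree $d$ and $\lfloor dN/2\rfloor$ edges. Taking $d=2k-1$ and $N=n$ gives the value $\lfloor(2k-1)n/2\rfloor$. Taking $Q$ with $d=\kappa$ and $N=b$, where $k\le b\le2k-1$, gives a member of $\mathcal F_{n,k}$ with $\lfloor h(b)/2\rfloor$ edges. If $2k<n<\frac72k$, then $h$ attains its maximum in this range of $b$, and we obtain $\lfloor(2n+\kappa)^2/16\rfloor$ edges. Also $h(2k-1)\ge(2k-1)n$ for $n\ge3k-1$.

For $n\ge\frac72k$ we use a graph with $a_k$ vertices and $g$ edges inside a side of size $a$. For odd $k$ it is two disjoint copies of $K_k$. For even $k$ it is the graph above with $d=\kappa$ and $N=2k-1$.

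(c) Let $a'=\max\{\lfloor n/2\rfloor,a_k\}$. We claim that $f(n-1)=a'(n-1-a')+g$. This is the definition of $f$ if $n-1\ge\frac72k$. Otherwise $a'=a_k$, and either $k$ is odd and $n-1=\frac{7k-1}2$, or $k$ is even and $n-1=\frac72k-1$. Both sides then equal $4k^2-2k$ or $4k^2-3k$, respectively. Since $f(n)$ is the maximum of $b(n-b)+g$ over integers $b\ge a_k$, we get $f(n)\ge f(n-1)+a'$.
\end{proof}

The following results of \"Ozkahya and Person are needed only in Section 5.

\begin{lem}[\cite{OP}]\label{LEM:OP}
Let $\chi(H)=r+1\ge3$ and $\varepsilon>0$. Let $G$ be a graph on $n$ vertices with $\phi(G,H)\ge\ex(n,H)$, where $n$ is sufficiently large.

(a) If $H$ is edge-critical, then $G$ is the balanced complete $r$-partite graph.

(b) If $H\ne K_{r+1}$, then $V(G)$ has a partition into $r$ parts with fewer than $\varepsilon n^2$ edges inside the parts.
\end{lem}

\section{Proof of Theorem \ref{THM:MAIN1}}

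We prove two upper bounds. The first is sharp for $n<\frac72k$ and is obtained by discharging.

\begin{lem}\label{LEM:small}
If $G$ is an $F_k$-free graph on $n\ge2\kappa+3$ vertices, then
$$2e(G)\le\max\left\{(2\kappa+1)n,\ \lfloor(2n+\kappa)^2/8\rfloor\right\}.$$
\end{lem}
\begin{proof}
Let $\theta_0=\max_b h(b)/n$ and $\theta=\max\{\theta_0,2\kappa+1\}$. We must show that the average degree of $G$ is at most $\theta$. Since $h(\lceil n/2\rceil)\ge n(n+\kappa)/2$, we have
\begin{equation}\label{e:theta}
2\theta\ge n+\kappa.
\end{equation}
Call a vertex {\it large} if its degree exceeds $\theta$; such a vertex has degree at least $2\kappa+2$. Every vertex $z$ that is not large divides the charge $\theta-\deg(z)$ equally among its large neighbors, if it has any. It suffices to show that each large vertex $w$ receives at least $\eta=\deg(w)-\theta$.

Fix $w$, and write $c=c_w$, $q=q_w$, $\alpha=|A_w|$, $b=n-\alpha\ge1$ and $W=\theta-b$. By (\ref{e:cells}) and (\ref{e:theta}),
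$$\eta=\alpha+\kappa-c-\theta,\qquad W\ge c+\eta>0.$$
Consider a cell of size $2j+1$ with $2j\le c$. Its vertices have degree at most $b+2j<\theta$. So none of them is large, and each has at most $b$ large neighbors. Hence this cell sends to $w$ a charge of at least
\begin{equation}\label{e:charge}
(2j+1)(W-2j)/b.
\end{equation}

\medskip
\noindent{\bf Case 1.} $c=0$.

\noindent All cells are single vertices, so $w$ receives at least $\alpha W/b$. This is enough, because
$$\alpha W-b(\alpha+\kappa-\theta)=\theta n-h(b)\ge0.$$

\medskip
\noindent{\bf Case 2.} $c\ge1$, $2j_2=c$ and $\eta<1$.

\noindent Now two cells have size $c+1$, the others are single vertices, and $W\ge(c+1)\eta$. By (\ref{e:charge}), every cell sends at least $(c+1)\eta/b$. This is enough, because (\ref{e:cells}) gives
$$q(c+1)=\alpha+(q-2)c\ge\alpha+s_w=\deg(w)>\theta>b.$$

\medskip
\noindent{\bf Case 3.} $c\ge1$, and $2j_2<c$ or $\eta\ge1$.

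\noindent Every cell other than the main cell has size $2j+1\le c+\eta\le W$, so it sends at least $W/b$ by (\ref{e:charge}). It therefore suffices to prove $(q-1)W\ge b\eta$. This says that $\Phi(c)\ge0$, where
$$\Phi(x)=(\alpha-2x-1)W-b(\alpha+\kappa-x-\theta).$$
The function $\Phi$ is affine, and $1\le c\le x^*$ with $x^*=\min\{\kappa,\alpha+\kappa-\theta\}$. So we need only check the two ends of this interval.

If $\alpha\le\theta$, then $\Phi(x^*)=(\theta-\kappa-x^*-1)W\ge0$. If $\alpha>\theta$, then $x^*=\kappa$. Put $\xi=\alpha-\theta>0$ and $\zeta=\theta-2\kappa-1\ge0$. Their sum is an integer, so $\xi+\zeta\ge1$. By (\ref{e:theta}) we have $b\le\kappa+1+\zeta-\xi$ and $W\ge\kappa+\xi$. Therefore
$$\Phi(\kappa)=(\xi+\zeta)W-b\xi\ge\zeta\kappa+2\xi^2-\xi\ge1-2\xi+2\xi^2>0.$$

If $\kappa=1$, then $x^*=1$ and we are done. Let $\kappa\ge2$. As $n\ge2\kappa+3$,
$$3\theta_0\le\frac{3(2n+\kappa)^2}{8n}\le\frac32n+\frac{27}{16}\kappa\le2n+\kappa-2.$$
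Using $\theta\ge\theta_0$ and $\theta_0n\ge h(b+1)$, we obtain
\begin{align*}
\Phi(1)=\theta(n-3)-h(b)+4b&\ge h(b+1)-h(b)+4b-3\theta_0\\
&=2n+\kappa-2-3\theta_0\ge0.\qedhere
\end{align*}
\end{proof}

The second bound is the main step. In its proof, two disjoint sets $A_v$ and $A_u$ play the role of the two sides of a stability partition.

\begin{lem}\label{LEM:large}
Let $G$ be an $F_k$-free graph on $n$ vertices with minimum degree $\delta\ge\max\{2\kappa+2,\,n/2\}$. Then $e(G)\le\delta(n-\delta)+g$.
\end{lem}
\begin{proof}
Let $m=n-\delta\le\delta$, and suppose that $e(G)>\delta m+g$. In this proof a vertex is counted as a non-neighbor of itself. Thus every vertex has at most $m$ non-neighbors.

For a vertex $w$, let $2i_w+1$ be the size of a smallest cell of $A_w$, and put $\lambda_w=q_w+2i_w$. A vertex of $A_w$ has no neighbor in the other $q_w-1\ge1$ cells. Hence
\begin{equation}\label{e:nonnbr}
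\mbox{every vertex of $A_w$ has at least $\lambda_w$ non-neighbors in $A_w$.}
\end{equation}
A vertex in a smallest cell shows that $m\ge\deg(w)-s_w-2i_w$. With (\ref{e:cells}) this gives
\begin{equation}\label{e:lambda}
\lambda_w\ge2\deg(w)-2\kappa-m.
\end{equation}

Let $v$ be a vertex of maximum degree $\Delta$, and write $X=A_v$, $s=s_v$ and $c=c_v$. By (\ref{e:nonnbr}) and (\ref{e:lambda}) we have $2m\ge2\Delta-2\kappa>\Delta$. Let $\beta_0$ be the largest degree in $G$ of a vertex of $X$.

\begin{claim}\label{CL:1}
$\lambda_v+2\beta_0\ge2m+2\kappa+2$.
\end{claim}

\noindent Suppose not. Put $y=\Delta-m$, $\omega=\beta_0-m$, $t=m-|X|=s-y$ and $t^+=\max\{t,0\}$. Then $0\le\omega\le y<m$. By (\ref{e:cells}) and (\ref{e:lambda}),
$$\lambda_v\ge\Delta-2\kappa+\max\{s,y\}=m+2y+t^+-2\kappa.$$
Since $\lambda_v+2\omega\le2\kappa+1$, the integer $z=y+\omega$ satisfies $m+t^+\le4\kappa+1-2z$. Summing degrees over $X$ and over its complement, we get
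\begin{align*}
2e(G)-2\delta m&\le(m+\omega)(m-t)+(m+y)(\delta+t)-2\delta m\\
&=zm+t(y-\omega)-(\delta-m)(m-y)\\
&\le z(m+t^+)\le z(4\kappa+1-2z)\\
&=2\kappa^2+\kappa-(z-\kappa)(2z-2\kappa-1)\le2\kappa^2+\kappa\le2g+1.
\end{align*}
Thus $e(G)\le\delta m+g$, a contradiction. This proves Claim~\ref{CL:1}.

\medskip
Claim~\ref{CL:1} and (\ref{e:lambda}) imply that
\begin{equation}\label{e:key}
\lambda_v+\lambda_w\ge m+2\qquad\mbox{whenever }\deg(w)\ge\beta_0.
\end{equation}

\begin{claim}\label{CL:2}
If $w\in X$ and $\deg(w)=\beta_0$, then $A_w\cap X=\emptyset$.
\end{claim}

\noindent Let $K$ be the cell of $X$ that contains $w$. Then $A_w\cap X\subseteq K$. Suppose that $z\in A_w\cap X$. The non-neighbors of $z$ include $z$ itself, the set $X\setminus K$, and the cells of $A_w$ not containing $z$. These three sets are disjoint, so $m\ge1+(\lambda_v-1)+(\lambda_w-1)$. This contradicts (\ref{e:key}) and proves Claim~\ref{CL:2}.

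\medskip
Among all vertices $u$ with $A_u\cap X=\emptyset$, choose one of largest degree, and call this degree $\beta$. By Claim~\ref{CL:2}, $u$ exists and $\beta\ge\beta_0$. Write $Y=A_u$, $s'=s_u$ and $c'=c_u$. Let $C$ be the main cell of $Y$, and let $I=Y\setminus C$. Each cell inside $I$ has size at most $c'+1$. So a vertex of $I$ has at least $|Y|-c'=\beta-\kappa$ non-neighbors in $Y$.

\begin{claim}\label{CL:3}
If $\deg(w)>\beta$, then $w$ has at most $\kappa$ neighbors in $I$.
\end{claim}

\noindent By the choice of $u$, the set $A_w$ meets $X$. We first show that some cell of $A_w$ has more than half of its vertices in $X$. Otherwise each cell has at least $i_w+1$ vertices outside $X$. As $q_w\ge3$ by (\ref{e:cells}), a vertex of $A_w\cap X$ then has at least
$$(q_w-1)(i_w+1)\ge\lambda_w-1$$
non-neighbors outside $X$. It also has at least $\lambda_v$ non-neighbors in $X$, contrary to (\ref{e:key}).

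So $A_w$ has a cell $K$, of size $2j+1$ say, with $|K\setminus X|\le j$. Suppose that $w$ has more than $\kappa=s_w+c_w$ neighbors in $I$. Then $|A_w\cap I|>c_w$, so some cell $K'$ of $A_w$, of size $2j'+1$ say, has more than $j'$ vertices in $I$. Hence $|K'\cap X|\le j'$. In particular $K'\ne K$, and $j+j'\le c_w$.

Choose $z\in K\cap X$ and $z'\in K'\cap I$. Counting the non-neighbors of $z$ outside $X$ and those of $z'$ outside $Y$, we find
$$|A_w\setminus X|\le j+m-\lambda_v,\qquad |A_w\cap X|\le j'+m-(\beta-\kappa).$$
Adding these and using $|A_w|=\deg(w)-\kappa+c_w$ gives $\lambda_v+\deg(w)+\beta\le2m+2\kappa$. This contradicts Claim~\ref{CL:1} and proves Claim~\ref{CL:3}.

\medskip
Let $D=V(G)\setminus(X\cup Y)$, and let $L$ be the set of vertices in $D$ of degree greater than $\beta$. We will show that
\begin{equation}\label{e:goal}
2e(G)\le2\beta(n-\beta)+2g+1.
\end{equation}
Since $\beta\ge\delta\ge n/2$, this gives $e(G)\le\delta m+g$, the final contradiction. Recall that $\Delta=|X|+s$ and $\beta=|Y|+s'$.

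\medskip
\noindent{\bf Case 1.} $|L|\le s'$.

\noindent In $G[X\cup Y]$, a vertex in a cell of $X$ of size $2j+1$ has degree at most $|Y|+\min\{2j,s'\}$, because its degree in $G$ is at most $\beta$. Similarly, a vertex in a cell of $Y$ of size $2j+1$ has degree at most $|X|+\min\{2j,s\}$. Put
$$E=\sum_{\text{cells of }X}(2j+1)\min\{2j,s'\},\qquad E'=\sum_{\text{cells of }Y}(2j+1)\min\{2j,s\}.$$
At most $\beta|D|+s'(\Delta-\beta)$ edges meet $D$. Hence
\begin{align*}
2e(G)&\le2|X||Y|+E+E'+2\beta(n-|X|-|Y|)+2s'(\Delta-\beta)\\
&=2\beta(n-\beta)+2ss'+E+E'.
\end{align*}
If $c=0$, then $s=\kappa$ and $E=0$, and (\ref{e:goal}) follows from (\ref{e:CH}) for $u$. If $c'=0$, it follows in the same way from (\ref{e:CH}) for $v$.

Now let $c,c'\ge1$. If $\kappa=1$, then $s=s'=E=E'=0$. If $\kappa\ge2$, we use $E\le2c(s'+1)$ and $E'\le2c'(s+1)$ to get
$$2ss'+E+E'\le2(\kappa^2-cc'+c+c')\le2(\kappa^2+1)\le2g.$$

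\medskip
\noindent{\bf Case 2.} $|L|=s'+p$ with $p\ge1$.

\noindent Let $Z=X\cup(D\setminus L)$. Then $Z$, $L$, $C$ and $I$ partition $V(G)$, and $|Z|=n-\beta-p\le\beta$. Vertices of $Z$ have degree at most $\beta$, and vertices of $L\cup C$ have degree at most $\Delta\le|Z|+\kappa$. There is no edge between $I$ and $C$, and by Claim~\ref{CL:3} there are at most $\kappa|L|$ edges between $I$ and $L$. Summing all degrees,
\begin{align*}
2e(G)&\le\beta|Z|+(|Z|+\kappa)(|L|+|C|)+|I||Z|+\kappa|L|+2e(G[I])\\
&=(2\beta+p)|Z|+2\kappa|L|+\kappa|C|+2e(G[I])\\
&=2\beta(n-\beta)+p\big(|Z|+2\kappa-2\beta\big)+\big(2\kappa s'+\kappa|C|+2e(G[I])\big).
\end{align*}
The middle term is negative, as $|Z|\le\beta$ and $2\kappa<\beta$. The last term is at most $2g+1$ by (\ref{e:CH}) for $u$. This proves (\ref{e:goal}).
\end{proof}

\noindent{\it Proof of Theorem~\ref{THM:MAIN1}.}
For $n\le2k$ the complete graph is $F_k$-free. For $n>2k$ the lower bound is Lemma~\ref{LEM:construction}(b), and for $2k<n<\frac72k$ the upper bound is Lemma~\ref{LEM:small}.

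For $n\ge\frac72k$ we use induction on $n$. Let $G$ be an $F_k$-free graph on $n$ vertices with minimum degree $\delta$. If $\delta\le\max\{2k-1,\lfloor n/2\rfloor\}$, delete a vertex of degree $\delta$. Lemma~\ref{LEM:construction}(c) then gives $e(G)\le f(n-1)+\delta\le f(n)$. Otherwise $\delta\ge2k$ and $\delta\ge a\ge n/2$, so Lemma~\ref{LEM:large} gives
$$e(G)\le\delta(n-\delta)+g\le a(n-a)+g=f(n).$$
Finally, $a=\lceil n/2\rceil$ when $n\ge4k$, which proves Conjecture~\ref{CONJ:EFGG}. \qed

\section{Proof of Theorem \ref{THM:MAIN2}}

As in~\cite{EGP}, we remove one vertex at a time. We first note that
\begin{equation}\label{e:incr}
\ex(n,F_k)-\ex(n-1,F_k)\ge\begin{cases}k-1&\mbox{if $n>2k$,}\\ \lfloor n/2\rfloor&\mbox{if $n\ge3k$.}\end{cases}
\end{equation}
Indeed, adding a vertex to the smaller side of a member of $\mathcal F_{n-1,k}$ gives a member of $\mathcal F_{n,k}$ with at least $\lfloor n/2\rfloor$ more edges. Also $\lfloor(2k-1)n/2\rfloor$ grows by at least $k-1$ at each step. So (\ref{e:incr}) follows from Theorem~\ref{THM:MAIN1} and Lemma~\ref{LEM:construction}.

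We show by induction on $n$ that $\phi(G,F_k)\le\ex(n,F_k)$ for every graph $G$ on $n$ vertices. This is clear if $G$ is $F_k$-free. So let $v$ be the center of a copy of $F_k$ in $G$; in particular $n>2k$. Put $\nu=\nu(G[N(v)])$ and $t=\lfloor\nu/k\rfloor\ge1$. The edges at $v$ can be covered by $t$ edge-disjoint copies of $F_k$ and $\deg(v)-2kt$ single edges. The edges not yet covered form a graph on $n-1$ vertices. Hence
\begin{equation}\label{e:phi}
\phi(G,F_k)\le\ex(n-1,F_k)+\deg(v)-(2k-1)t.
\end{equation}

\medskip
\noindent{\bf Case 1.} $n<3k$.

\noindent Then $\deg(v)-(2k-1)t\le k-1$, and we are done by (\ref{e:incr}) and (\ref{e:phi}).

\medskip
\noindent{\bf Case 2.} $n\ge3k$.

\noindent If some vertex has degree at most $\lfloor n/2\rfloor$, take its edges as single edges, and apply induction and (\ref{e:incr}). So assume that $\delta(G)>\lfloor n/2\rfloor$, and let $y=\deg(v)-\lfloor n/2\rfloor$. The graph $G[N(v)]$ has at least $2y$ vertices, and its minimum degree is at least $\delta(G)+\deg(v)-n\ge y$.

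It follows that $\nu\ge y$. Otherwise two vertices missed by a maximum matching would send at least three edges to one of its edges, and the matching could be enlarged. Therefore $y\le kt+k-1\le(2k-1)t$, that is, $\deg(v)-(2k-1)t\le\lfloor n/2\rfloor$. Again (\ref{e:incr}) and (\ref{e:phi}) finish the proof. \qed

\section{Proof of Theorem \ref{THM:MAIN3}}
\setcounter{claim}{0}

Here too the gain comes from the centers of the packed copies, an idea used for intersecting odd cycles in~\cite{HQL2}.

Let $\chi(H)=r+1$, $\ell=|V(H)|$ and $e=e(H)$, and let $x$ be a critical vertex. By Lemma~\ref{LEM:OP}(a) we may assume that $H$ is not edge-critical. Then $H-x$ has at least two edges, so $d=\deg_H(x)\le e-2$. Fix a proper $r$-coloring of $H-x$, and let $t$ be the least number of neighbors of $x$ in a color class. Then $t\ge1$ and $d\ge2t$. In a copy of $H$, the image of $x$ is called the {\it center}.

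Suppose that, for infinitely many $n$, some graph $G$ attaining $\phi(n,H)$ has $p=p_H(G)\ge1$. Asymptotic notation refers to this sequence of graphs. For every $S\subseteq E(G)$ we have $\phi(G-S,H)\le\phi(G,H)$, that is,
\begin{equation}\label{e:price}
p-p_H(G-S)\le|S|/(e-1).
\end{equation}

Choose a partition $V_1,\dots,V_r$ of $V(G)$ with as few edges inside the parts as possible. A pair of vertices is {\it internal} if it lies in one part, and {\it crossing} otherwise. By Lemma~\ref{LEM:OP}(b), $G$ has $o(n^2)$ internal edges. Every copy of $H$ uses one of them, so $p=o(n^2)$. Since $e(G)\ge\ex(n,H)$, each part has $n/r+o(n)$ vertices, and only $o(n^2)$ crossing pairs are non-edges.

\begin{claim}\label{CL:int}
The internal edges of $G$ form a graph of maximum degree $o(n)$.
\end{claim}

\noindent Fix $0<\varepsilon<1/(4r\ell)$, and suppose that a vertex $w$ has at least $\varepsilon n$ neighbors in its own part. By the choice of the partition, there are sets $W_i\subseteq N(w)\cap V_i$ of size $\lceil\varepsilon n\rceil$ for all $i$. Let $W$ be their union, and let $S$ be the set of edges from $w$ to $W$.

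Take a maximum packing in $G-S$. All but $o(n^2)$ crossing pairs are edges unused by it. Using these edges, greedily choose vertex-disjoint copies of $H-x$ in $G-w$ in which the color classes lie in different parts and exactly the neighbors of $x$ lie in $W$. Permute the color classes cyclically from one copy to the next, so that $r$ consecutive copies take $d$ vertices from each $W_i$. The process continues until only $o(n)$ vertices of $W$ remain.

Joining these copies to $w$ gives $p-p_H(G-S)\ge(1-o(1))|S|/d$. As $d\le e-2$, this contradicts (\ref{e:price}) and proves Claim~\ref{CL:int}.

\medskip
Let $\mathcal P$ be a maximum packing in $G$, and let $G_0$ consist of the edges it does not use. Then $G_0$ is $H$-free, and
\begin{equation}\label{e:G0}
e(G_0)=\phi(G,H)-p\ge\ex(n,H)-p.
\end{equation}
Let $B$ be the set of vertices lying in at least $n/(2r\ell)$ crossing non-edges of $G_0$. Then $|B|=o(n)$, and we have the following property.

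\medskip
\noindent$(*)$ Any set of at most $\ell$ vertices outside $B\cup V_i$ has, in $G_0$, at least $n/(3r)$ common neighbors in $V_i\setminus B$.

\medskip
To {\it clean} a vertex set $Z$ means to delete all internal edges meeting $Z$ and to add all crossing pairs meeting $Z$. If $Z\supseteq B$, then cleaning $Z$ in an $H$-free graph containing $G_0$ gives an $H$-free graph. Indeed, in a new copy of $H$ we could use $(*)$ to replace the vertices of $Z$ one at a time, each by a vertex of the same part outside $B$. This would give a copy in the original graph.

By Claim~\ref{CL:int}, cleaning $B$ in $G_0$ gains at least $|B|(n/(4r\ell)-o(n))$ edges. So $|B|=O(p/n)$ by (\ref{e:G0}). Using Claim~\ref{CL:int} again, only $o(p)$ internal edges of $G$ meet $B$.

Consider the members of $\mathcal P$ that contain none of these $o(p)$ edges. Let $\mathcal P_1$ consist of those having at least $t$ internal edges at their center, and let $\mathcal P_2$ consist of the rest. Then $|\mathcal P_1|+|\mathcal P_2|=p-o(p)$. In each member of $\mathcal P_1$, reserve a star of $t$ internal edges at the center, and add the other $e-t\ge2$ edges to $G_0$. Call the resulting graph $G_1$.

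By $(*)$ and the choice of $t$, any star of $t$ internal edges avoiding $B$ extends to a copy of $H$ using edges of $G_0$. The new vertices can be chosen outside any given set of bounded size, and every new edge meets a new vertex.

\begin{claim}\label{CL:free}
$G_1$ is $H$-free.
\end{claim}

\noindent Suppose that $H'$ is a copy of $H$ in $G_1$. It uses no reserved edge, and it shares edges with at most $e$ members of $\mathcal P$, all of them in $\mathcal P_1$. Rebuild these members in turn from their reserved stars, choosing the new vertices outside $H'$, outside these stars and outside the copies already rebuilt. Together with $H'$ and the other members of $\mathcal P$, we obtain a packing of size $p+1$ in $G$. This contradiction proves Claim~\ref{CL:free}.

\medskip
Let $Z$ consist of $B$ and the centers of the members of $\mathcal P_2$. Clean $Z$ in $G_1$ to obtain an $H$-free graph $G_2$. By Claim~\ref{CL:free}, $G_1-B$ has no star of $t$ internal edges. So cleaning deletes at most $(t-1)|\mathcal P_2|+o(p)$ edges. On the other hand, each member of $\mathcal P_2$ has at least $d-t+1\ge t+1$ crossing edges at its center, and these lie in $G_2$ but not in $G_1$. Hence, by (\ref{e:G0}),
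$$e(G_2)\ge e(G_0)+2|\mathcal P_1|+2|\mathcal P_2|-o(p)\ge\ex(n,H)+p-o(p)>\ex(n,H),$$
a contradiction. So for large $n$ every graph attaining $\phi(n,H)$ is $H$-free, and $\phi(n,H)=\ex(n,H)$. \qed

\end{document}
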